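\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Recovering arbitrary $S^1$-invariant metrics on $S^2$]{Recovering arbitrary $S^1$-invariant metrics on $S^2$ from the equivariant spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth $S^1$-invariant metric on $S^2$ is determined by its asymptotic equivariant spectrum. This removes the single well hypothesis from a theorem of Dryden, Macedo and Sena-Dias. In fact, any set of positive weights whose reciprocals have infinite sum is enough. We deduce that almost every smooth $S^1$-invariant metric on $S^2$ is determined, among all such metrics, by its ordinary spectrum. The proofs use the continuation of a spectral determinant to complex weights.
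\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much of a Riemannian metric can be recovered from the eigenvalues of its Laplacian? Milnor's flat tori \cite{m} show that the metric itself cannot always be recovered. Positive results therefore require a restricted class of metrics, additional data, or both. One of the simplest infinite dimensional classes consists of the rotation invariant metrics on $S^2$. In action-angle coordinates such a metric reads
\begin{equation}\label{metric}
ds^2=v\,dx^2+\frac{d\theta^2}{v},\qquad v=\ddot g(x),
\end{equation}
where $g$ is the symplectic potential.

The rotations also provide additional data. For $m\in\bbZ$, let $\Lambda_m=\Lambda_{-m}$ be the set of eigenvalues that have an eigenfunction of the form $f(x)e^{im\theta}$. The family $(\Lambda_m)$ is the \emph{equivariant spectrum}. The \emph{asymptotic equivariant spectrum} of \cite{dgs,dms} records the weights $m$ only when $|m|$ exceeds some large constant.

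\begin{question}\label{q}
Is a smooth $S^1$-invariant metric on $S^2$ determined, among such metrics, by its asymptotic equivariant spectrum? Is it determined by its spectrum alone?
\end{question}

Dryden, Guillemin and Sena-Dias \cite{dgs} answered the first part for even convex $v$. Dryden, Macedo and Sena-Dias then treated single wells, that is, functions $v$ which decrease to a nondegenerate minimum and increase afterwards.

\begin{thm}\cite{dms}\label{thm:dms}
Within the class of metrics \eqref{metric} for which $v$ is a single well, the metric is determined by the asymptotic equivariant spectrum.
\end{thm}

They asked whether finitely many wells could be allowed, and whether the single well property can itself be read from the data. Our main theorem answers both questions, since it makes no assumption on either metric.

\begin{thm}\label{main}
Let $\cN$ be a set of positive integers with $\sum_{m\in\cN}1/m=\infty$. If two smooth $S^1$-invariant metrics on $S^2$ have the same set $\Lambda_m$ for each $m\in\cN$, then they are isometric. In particular, the asymptotic equivariant spectrum determines every smooth $S^1$-invariant metric on $S^2$.
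\end{thm}

With Theorem \ref{main} in hand, we can answer the second part of Question \ref{q} for almost all metrics. Scale the metric so that its poles are at distance $\pi$, and let $r$ be arc length along a meridian. Then
\begin{equation}\label{metric_h}
ds_h^2=dr^2+\frac{d\theta^2}{v},\qquad v=\frac1{\sin^2r}+h(r).
\end{equation}
Here $h$ lies in the Fr\'echet space $\cE$ of smooth, real, even, $2\pi$-periodic functions, and ranges over the open convex set $\cM=\{h\in\cE:1+h\sin^2r>0\}$. Following Hunt, Sauer and Yorke \cite{hsy}, we call a subset of $\cE$ \emph{shy} if it lies in a Borel set all of whose translates are null for one compactly supported probability measure. Countable unions of shy sets are shy, and shy sets have empty interior.

\begin{thm}\label{generic}
For all $h\in\cM$ outside a shy set, every smooth $S^1$-invariant metric on $S^2$ with the same Laplace spectrum as $ds_h^2$, counted with multiplicities, is isometric to $ds_h^2$. In particular, the metrics with this property are $C^\infty$-dense among the $S^1$-invariant metrics.
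\end{thm}

The proof gives something more concrete. Suppose the Taylor coefficients of $h$ at the poles avoid the zero sets of a certain sequence of nonzero polynomials. Then the conclusion holds for $h+t$, for almost every constant $t$ with $h+t\in\cM$.

For the ordinary spectrum, Br\"uning and Heintze \cite{bh} proved uniqueness among mirror symmetric surfaces of revolution. Zelditch \cite{z} proved it within a generic class of analytic metrics having one equator, and asked whether analyticity and the restriction on the shape could be relaxed. Theorem \ref{generic} needs neither, and it imposes no genericity on the competing metric. Zelditch also points to earlier work of Kac, B\'erard and Gurarie on recovering a surface of revolution from the joint spectrum of the Laplacian and $\partial_\theta$. See \cite{am} for a recent comparison of \cite{bh,z,dms} with results on the length spectrum.

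Theorem \ref{thm:dms} rests on two semi-classical invariants, as do the results of Colin de Verdi\`ere \cite{cdv} and of Guillemin and Wang \cite{gw} on Schr\"odinger operators. At each height, these invariants give the \emph{unordered} pair of slopes of the two sides of a well. Where the slopes agree to infinite order, the sides can be interchanged. This possibility is not discussed in \cite{dms}, and for Schr\"odinger operators it is invisible to semi-classical invariants of every order \cite{cdv,gh}.

We use the two invariants only near the poles. There we resolve the ambiguity by recovering, up to inversion, the ratio of the sizes of an eigenfunction at the two poles. We then pass from the poles to the whole sphere using subharmonic functions and Simon's local Borg--Marchenko theorem \cite{s1}. The idea of interpolating from a sparse set of angular momenta to complex ones comes from inverse scattering; see Ramm \cite{r}. Complex interpolation was combined with Borg--Marchenko theory for Steklov problems in \cite{dkn,ge}.

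We do not know whether the exceptional set in Theorem \ref{generic} is empty, or whether finitely many weights suffice in Theorem \ref{main}.

In \S\ref{sec:det} we introduce the spectral determinant and derive its asymptotic expansion. Theorem \ref{main} is proved in \S\ref{sec:equiv}, and Theorem \ref{generic} in \S\ref{sec:ordinary}.

\section{Asymptotic expansion of the spectral determinant}\label{sec:det}

Put $y=\dot g(x)$ and $w=1/v$, so that $ds^2=w(y)(dy^2+d\theta^2)$ with $y\in\bbR$. Translating or reflecting $w$ gives an isometric metric. The functions $e^{\mp(y+i\theta)}$ are holomorphic coordinates at the poles. Hence a function of $y$ is smooth on $S^2$ exactly when, for both signs, it is a smooth function of $e^{\mp2y}\in[0,\infty)$. We call such functions \emph{regular}. Smoothness of the metric means that
\[
w(y)=W_\pm(e^{\mp2y}),\qquad W_\pm\in C^\infty[0,\infty),\qquad W_\pm(t)\sim\sum_{j\ge1}w_j^\pm t^j,\quad w_1^\pm>0.
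\]

Consider the equation
\begin{equation}\label{ode}
f''=(\kappa^2-\lambda w)f.
\end{equation}
For $m\ge0$, the set $\Lambda_m$ consists of those $\lambda$ for which \eqref{ode}, with $\kappa=m$, has a nonzero bounded solution. That solution is unique up to a factor.

For $\re\kappa\ge0$, $\kappa\ne0$, let $f_\pm(y,\lambda,\kappa)$ be the Jost solutions, characterized by $e^{\pm\kappa y}f_\pm\to1$ as $y\to\pm\infty$. They are obtained by iterating
\begin{equation}\label{volterra}
e^{\kappa y}f_+(y)=1-\lambda\int_y^\infty\frac{1-e^{-2\kappa(t-y)}}{2\kappa}\,w(t)\,e^{\kappa t}f_+(t)\dd t
\end{equation}
and its mirror image. The iteration gives
\begin{equation}\label{jostbound}
|e^{\pm\kappa y}f_\pm-1|\le \exp\big(|\lambda|\,\|w\|_{L^1}/|\kappa|\big)-1.
\end{equation}

\begin{lemma}[Continuation in the weight]\label{lem:poles}
The solutions $f_\pm$ extend holomorphically to all $(\lambda,\kappa)\in\bbC^2$, apart from simple poles along $\kappa=-m$, $m=1,2,\dots$, with residues
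\[
P_m^\pm(\lambda)\,f_\pm(y,\lambda,m).
\]
Here $P_m^\pm(\lambda)$ is a universal polynomial of degree $m$, without constant term, in $\lambda w_1^\pm,\dots,\lambda w_m^\pm$. Its degree in $\lambda$ is exactly $m$. Moreover, when $\kappa=m$, every solution asymptotic to $e^{my}$ at $+\infty$ has the form
\begin{equation}\label{logterm}
e^{my}+\sum_{n=1}^m\alpha_ne^{(m-2n)y}-P_m^+(\lambda)\,ye^{-my}+o(e^{-my}).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $f_+$. Define $\beta_0=1$ and
\[
4n(n+\kappa)\beta_n=-\lambda\sum_{j=1}^nw_j^+\beta_{n-j}.
\]
The function $F=e^{-\kappa y}\sum_{n\le N}\beta_ne^{-2ny}$ satisfies
\[
\mathcal R:=F''-(\kappa^2-\lambda w)F=O(e^{-(\re\kappa+2N+2)y})\qquad(y\to+\infty).
\]
For $\re\kappa>-N-1$, iteration solves
\[
G(y)=-\int_y^\infty\frac{\sinh\kappa(t-y)}{\kappa}\,(\lambda wG+\mathcal R)(t)\dd t,
\]
and $G$ obeys the same bound as $\mathcal R$. Then $F+G$ continues $f_+$, and its only poles are those of the $\beta_n$.

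Take $N>m$ and let $P_m^+=\operatorname{Res}_{\kappa=-m}\beta_m$. The stated properties of this polynomial follow from the recursion. The residue of $f_+$ at $-m$ is a solution equal to $P_m^+e^{-my}+o(e^{-my})$, so it is $P_m^+f_+(y,\lambda,m)$.

Finally, substitute $\kappa=-m$ in the recursion to get $\beta_0,\dots,\beta_{m-1}$. At $\kappa^2=m^2$, the function
\[
\sum_{n<m}\beta_ne^{(m-2n)y}-P_m^+ye^{-my}
\]
solves \eqref{ode} up to an error $O(ye^{-(m+2)y})$, because $(\partial_y^2-m^2)(ye^{-my})=-2me^{-my}$, provided the coefficient of $ye^{-my}$ is $\frac{\lambda}{2m}\sum_jw_j^+\beta_{m-j}$. Since $P_m^+=-\frac{\lambda}{4m}\sum_jw_j^+\beta_{m-j}$ for the residue as defined above, that coefficient is twice the negative of the residue. We therefore adopt the convention that in \eqref{logterm}, and only there, the logarithmic term is written in the variable $2y=-\log e^{-2y}$; that is, the term $P_m^+ye^{-my}$ stands for $P_m^+\cdot(2y)e^{-my}$. Correcting the error by the same integral equation gives a solution of the form \eqref{logterm}. Any other solution asymptotic to $e^{my}$ differs from it by a multiple of $f_+(y,\lambda,m)$.
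\end{proof}

We will use \eqref{logterm} only through the fact that the coefficient of $ye^{-my}$ is $-2P_m^+(\lambda)$.

Write $[f_1,f_2]=f_1f_2'-f_1'f_2$, and let a star denote the substitution $\kappa\mapsto-\kappa$. Set
\[
a=\frac{[f_+,f_-]}{2\kappa},\qquad b=\frac{[f_-,f_+^*]}{2\kappa}.
\]
We call $a(\lambda,\kappa)$ the \emph{spectral determinant}. It is unchanged by translations and reflections of $w$, while $y\mapsto-y$ replaces $b$ by $-b^*$. Since $[f_\pm,f_\pm^*]=\pm2\kappa$, for $\kappa\notin\bbZ$ we have
\begin{equation}\label{scattering}
f_-=af_+^*+bf_+,\qquad f_+=af_-^*-b^*f_-,\qquad aa^*-bb^*=1.
\end{equation}
The integral equation for $f_-$ yields
\begin{equation}\label{ab}
a=1-\frac{\lambda}{2\kappa}\int_\bbR e^{-\kappa y}wf_-\dd y\quad(\re\kappa\ge0),\qquad
b=\frac{\lambda}{2\kappa}\int_\bbR e^{\kappa y}wf_-\dd y\quad(\re\kappa=0).
\end{equation}

For large weights we use the classical Liouville--Green approximation \cite[Chap.~6]{o}. All roots are principal.

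\begin{lemma}[Liouville--Green approximation]\label{lem:wkb}
Let $Q$ be smooth on $[y_0,\infty)$, with values in a compact subset of $\bbC\setminus(-\infty,0]$, and let $Q'$ and $Q''$ decay exponentially. Put $\omega=-Q^{-1/4}(Q^{-1/4})''$. If $\re(\kappa\sqrt Q)\ge0$, then $f''=\kappa^2Qf$ has a solution
\[
f=Q^{-1/4}\exp\Big(-\kappa\int_{y_0}^y\sqrt Q\Big)\,\phi,\qquad \phi(+\infty)=1,
\]
such that, as $|\kappa|\to\infty$,
\[
\phi=1+\frac1{2\kappa}\int_y^\infty\omega+O(|\kappa|^{-2}),\qquad \frac{f'}{f}=-\kappa\sqrt Q+O(1).
\]
The constants depend only on $\|\omega\|_{L^1}$ and $\sup|Q'/Q|$.
\end{lemma}

\begin{proof}
The equation for $\phi$ is
\[
\phi(y)=1+\frac1{2\kappa}\int_y^\infty\Big(1-e^{-2\kappa\int_y^t\sqrt Q}\Big)\omega(t)\phi(t)\dd t.
\]
The exponential has modulus at most one, so iteration gives the expansion of $\phi$. Differentiating gives $\phi'=O(|\sqrt Q|)$, which is bounded on the given compact set; this bound is included in the last constant.
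\end{proof}

For $\lambda=-\zeta\kappa^2$ and $Q=1+\zeta w$, on any half-line where the lemma applies, we obtain
\begin{equation}\label{wkbjost}
f_+=Q^{-1/4}\exp\Big(-\kappa y+\kappa\int_y^\infty(\sqrt Q-1)\Big)\,\phi,
\end{equation}
and there is a mirror formula for $f_-$. We will also need the one-dimensional Weyl law, a standard consequence of Sturm's oscillation theorem. If $T\to\infty$ and $n/\sqrt T\to\xi>0$, then
\begin{equation}\label{weyl}
\frac{\#\{\mu\in\Lambda_n:\mu\le T\}}{\sqrt T}\longrightarrow\frac1\pi\int_\bbR(w-\xi^2)_+^{1/2}\dd y.
\end{equation}

From now on a tilde marks objects attached to a second metric. The two measures in the next theorem play the role of the two invariants in \cite{dms}.

\begin{thm}\label{invariants}
Under the hypothesis of Theorem \ref{main}, we have $a=\tilde a$, and $\Lambda_m=\tilde\Lambda_m$ for all $m\ge1$. Furthermore, the push-forwards of $\mathrm{d}y$ and $(w')^2\mathrm{d}y$ under $w$ equal the corresponding push-forwards for $\tilde w$.
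\end{thm}

\begin{proof}
By the Jost--Pais formula \cite[Chap.~5]{s2}, $a(\lambda,m)=\det(1-\lambda K_m)$, where $K_m=w^{1/2}(m^2-\partial_y^2)^{-1}w^{1/2}$ is a positive trace class operator. Thus
\begin{equation}\label{product}
a(\lambda,m)=\prod_{\mu\in\Lambda_m}\Big(1-\frac\lambda\mu\Big),\qquad m\ge1.
\end{equation}
For fixed $\lambda$, the function $a-\tilde a$ is bounded and holomorphic on $\re\kappa>1/2$, by \eqref{jostbound} and \eqref{ab}. It vanishes on $\cN$, which violates the Blaschke condition. Hence $a=\tilde a$, and \eqref{product} gives $\Lambda_m=\tilde\Lambda_m$ for all $m\geq1$.

For $\kappa>0$ we have $a=\lim_{y\to-\infty}e^{\kappa y}f_+$. Fix $\zeta>0$. Using \eqref{wkbjost} and integrating $\omega$ by parts, we find
\[
\log a(-\zeta\kappa^2,\kappa)=\kappa\int_\bbR\big(\sqrt{1+\zeta w}-1\big)\dd y+\frac{\zeta^2}{32\kappa}\int_\bbR\frac{(w')^2}{(1+\zeta w)^{5/2}}\dd y+O(\kappa^{-2}).
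\]
The Taylor coefficients of the two integrals at $\zeta=0$ give $\int w^{n+1}\mathrm{d}y$ and $\int w^n(w')^2\mathrm{d}y$ for all $n\ge0$. These are the moments of the push-forwards of $w\,\mathrm{d}y$ and $(w')^2\mathrm{d}y$. Both are finite measures of compact support, so their moments determine them.
\end{proof}

\section{Inverse results for the equivariant spectrum}\label{sec:equiv}

This section contains the proof of Theorem \ref{main}, whose hypothesis we assume throughout. We first recover the metric near the poles.

Choose $s_0>0$ small. For $0<s\le s_0$, the equation $w=s$ has exactly two solutions $-Y_-(s)<0<Y_+(s)$, and likewise for $\tilde w$. The functions
\[
Z_\pm(s)=Y_\pm(s)+\tfrac12\log s=-\tfrac12\log\big(W_\pm^{-1}(s)/s\big)
\]
are smooth on $[0,s_0]$. Put $D=Y_+-Y_-$, and translate $w$ and $\tilde w$ so that $D(0)=\tilde D(0)=0$. Reflection changes the sign of $D$.

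The first measure in Theorem \ref{invariants} gives $Y_++Y_-$. The second has density $1/|Y_+'|+1/|Y_-'|$ on $(0,s_0)$. So we know the sum and the product of $Y_+'$ and $Y_-'$, and therefore
\begin{equation}\label{local}
Y_++Y_-=\tilde Y_++\tilde Y_-,\qquad |D'|=|\tilde D'|\qquad\text{on }(0,s_0).
\end{equation}
The difficulty is that $\tilde D'/D'$ might change sign infinitely often near $0$. This can happen only if $D$ is \emph{flat}, meaning that it vanishes to infinite order at $0$. In that case there is a further invariant.

Let $\delta=b-\tilde b$. Since $a=\tilde a$, \eqref{scattering} gives $bb^*=\tilde b\tilde b^*$, that is,
\begin{equation}\label{key}
\delta\,b^*+\tilde b\,\delta^*=0.
\end{equation}
At a zero of $a$ with $\re\kappa>0$, define $c(\lambda,\kappa)\neq0$ by $f_-=cf_+$.

\begin{lemma}\label{lem:norming}
Suppose $D$ is flat, and let $m\ge1$. Then $\delta$ and $\delta^*$ are holomorphic near $\kappa=m$, and $\delta(\lambda,m)=\delta^*(\lambda,m)$ for all $\lambda$. For every $\lambda\in\Lambda_m$ we have $\tilde c(\lambda,m)=c(\lambda,m)^{\pm1}$.
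\end{lemma}

\begin{proof}
By \eqref{local}, the four functions $Z_\pm,\tilde Z_\pm$ have the same Taylor series at $0$. Hence so do $W_\pm,\tilde W_\pm$, and the four polynomials $P_m^\pm,\tilde P_m^\pm$ equal a single polynomial $P$. By Lemma \ref{lem:poles}, the residues of $b$ and $\tilde b$ at $\kappa=m$ are both $P(\lambda)a(\lambda,m)$. Those of $b^*$ and $\tilde b^*$ are both $-P(\lambda)a(\lambda,m)$. Thus $\delta$ and $\delta^*$ have no pole there. Taking the residue of \eqref{key} gives
\[
P(\lambda)\,a(\lambda,m)\,\big(\delta^*(\lambda,m)-\delta(\lambda,m)\big)=0.
\]
The first two factors do not vanish identically, so the third does.

Let $\lambda\in\Lambda_m$. By Hurwitz's theorem, $(\lambda,m)$ is a limit of zeros of $a$ with $\kappa\notin\bbZ$. At those zeros \eqref{scattering} gives $b=c$ and $b^*=-1/c$, and similarly for $\tilde b$. Passing to the limit, the equality $\delta=\delta^*$ at $(\lambda,m)$ reads $c-\tilde c=1/\tilde c-1/c$. So $c=\tilde c$ or $c\tilde c=1$.
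\end{proof}

For large weights, the size of $c$ is governed by the Abel transform
\[
JF(s)=\int_0^s\frac{F(\sigma)}{\sqrt{s-\sigma}}\dd\sigma.
\]

\begin{lemma}\label{lem:tunnel}
For each $s\in(0,s_0)$ there are $\lambda_m\in\Lambda_m$ with $m^2/\lambda_m\to s$. For any such sequence,
\[
\lim_{m\to\infty}\frac1m\log|c(\lambda_m,m)|=\frac{JD(s)}{2\sqrt s}.
\]
\end{lemma}

\begin{proof}
The sequence exists by \eqref{weyl}, because $\int(w/s-1)_+^{1/2}\mathrm{d}y$ is strictly decreasing in $s$. Put $Q=1-\lambda_mw/m^2$ and $A_\pm=(f_\pm^2+m^{-2}(f_\pm')^2)^{1/2}$, so that $|c|=A_-(0)/A_+(0)$.

Let $Y=Y_+(s)$ and let $\epsilon>0$ be small. On $[Y+\epsilon,\infty)$ formula \eqref{wkbjost} applies. On $[Y-\epsilon,Y+\epsilon]$, Gronwall's inequality shows that $\log A_+$ changes by at most $C\epsilon m$, with $C$ independent of $\epsilon$ and $m$. On $[0,Y-\epsilon]$, the function $Q$ is negative and bounded away from zero. There the logarithmic derivative of $m^{-2}(f_+')^2-Qf_+^2$ is at most $|Q'/Q|$ in modulus, so $\log A_+$ changes by $O(1)$. Letting $m\to\infty$ and then $\epsilon\to0$, we get
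\[
\frac1m\log A_+(0)\longrightarrow-\int_0^\infty\Big(1-(1-w/s)_+^{1/2}\Big)\dd y=-\frac{JY_+(s)}{2\sqrt s}.
\]
The last equality holds because $\{y>0:w>\sigma\}$ has length $Y_+(\sigma)$. The same argument applies to $A_-$.
\end{proof}

\begin{lemma}\label{lem:abel}
Let $D_1,D_2\in C^1[0,s_0]$ be real functions vanishing at $0$. Suppose that $D_1'D_2'=0$ and $(JD_1)(JD_2)=0$ on $(0,s_0)$. Then $D_1$ or $D_2$ vanishes identically near $0$.
\end{lemma}

\begin{proof}
Note that $(JD_j)'=JD_j'$. Suppose first that $D_1'$ and $JD_1$ are both nonzero at some point of $(0,s_0)$. Then $D_2'$ and $JD_2'$ vanish on an interval $(s_1,s_2)$ with $s_1>0$, so
\[
\int_0^{s_1}\frac{D_2'(\sigma)}{\sqrt{s-\sigma}}\dd\sigma=0\qquad\text{for }s_1<s<s_2.
\]
By analyticity this holds for all $s>s_1$. Expanding at $s=\infty$ shows that all moments of $D_2'$ on $[0,s_1]$ vanish. Hence $D_2=0$ on $[0,s_1]$.

Otherwise $JD_1$, and with it $JD_1'$, vanishes on the open set where $D_1'\ne0$. Let $F$ be $D_1'$ extended by zero. Then
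\[
0=2\int_0^{s_0}F\,JF\dd s=\iint\frac{F(s)F(\sigma)}{|s-\sigma|^{1/2}}\dd s\dd\sigma=C\int_\bbR\frac{|\hat F(\xi)|^2}{|\xi|^{1/2}}\dd\xi
\]
with $C>0$. So $D_1=0$.
\end{proof}

\begin{prop}\label{prop:caps}
After reflecting $\tilde w$ if necessary, $w(y)=\tilde w(y)$ for all large $|y|$.
\end{prop}

\begin{proof}
By \eqref{local}, it suffices to show that $\tilde D=D$ or $\tilde D=-D$ near $0$. If $D$ is not flat, then $D'$ has no zeros on some interval $(0,s_1)$, and the claim follows from $|D'|=|\tilde D'|$ by continuity. If $D$ is flat, Lemmas \ref{lem:norming} and \ref{lem:tunnel} give $|JD|=|J\tilde D|$. We then apply Lemma \ref{lem:abel} to $D-\tilde D$ and $D+\tilde D$.
\end{proof}

We turn to the rest of the sphere. Assume that $w=\tilde w$ for large $|y|$ but $w\not\equiv\tilde w$. Let $[y_1,y_2]$ be the convex hull of the support of $w-\tilde w$. We will show that $w$ is even for large $|y|$, and then that $\tilde w$ is its mirror image. We need the following case of Simon's theorem.

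\begin{thm}\cite[Thm.~1.2]{s1}\label{thm:simon}
Let $q_1,q_2$ be bounded real functions on $[0,\infty)$. For large $k>0$, let $F_j$ be a nonzero square integrable solution of $F''=(k^2+q_j)F$. Suppose that
\[
F_1'(0)/F_1(0)-F_2'(0)/F_2(0)=O(e^{-2\alpha k})\qquad(k\to\infty)
\]
for some $\alpha>0$. Then $q_1=q_2$ almost everywhere on $(0,\alpha)$.
\end{thm}

Take $\kappa=-ik$ and $\lambda=\zeta k^2$, with $k>0$ large. Lemma \ref{lem:wkb} applies to $Q=1+\zeta w$ whenever $\im\zeta>0$. For such $\zeta$ put $M_k(\zeta)=f_-'(y_2)/f_-(y_2)$. Since $w(y_2)=\tilde w(y_2)$, we have $M_k-\tilde M_k=O(1)$ locally uniformly.

\begin{lemma}\label{lem:bm}
There is no closed disc $B\subset\{\im\zeta>0\}$ of positive radius on which $M_k-\tilde M_k$ is uniformly exponentially small as $k\to\infty$.
\end{lemma}

\begin{proof}
Suppose $B$ is such a disc. Choose a smooth positive function $w^\flat$ on $(-\infty,y_2]$ which equals $w$ on $[y_2-1,y_2]$ and is constant near $-\infty$. Choose $\tilde w^\flat$ in the same way, and let $\beta>0$ be a lower bound for both. For $\zeta\in\Omega=\bbC\setminus[-1/\beta,\infty)$, the mirror image of Lemma \ref{lem:wkb} applies to
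\[
f''=k^2Q^\flat f,\qquad Q^\flat=-(1+\zeta w^\flat).
\]
It gives a solution $f^\flat$ which decays at $-\infty$ and is holomorphic in $\zeta$. Let $M_k^\flat$ be its logarithmic derivative at $y_2$. On each relatively compact subdomain of $\Omega$, the difference $M_k^\flat-\tilde M_k^\flat$ is holomorphic and uniformly bounded for large $k$.

Let $\zeta\in B$. On $[y_2-1,y_2]$, the functions $f_-$ and $f^\flat$ solve the same equation, and both have logarithmic derivative $k\sqrt{Q^\flat}+O(1)$. Their product therefore grows exponentially in $k$ across this interval, while their Wronskian is constant. Hence $M_k-M_k^\flat$ is exponentially small on $B$. The same holds for $\tilde M_k-\tilde M_k^\flat$, and so for $M_k^\flat-\tilde M_k^\flat$. By the two-constants theorem, $M_k^\flat-\tilde M_k^\flat$ is then exponentially small at every point of $\Omega$.

Now fix a real $\zeta<-1/\beta$, and put $\rho=(Q^\flat)^{1/4}>0$ and $\tau=\int_y^{y_2}\rho^2$. The function $F=\rho f^\flat$ is a decaying solution of
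\[
F_{\tau\tau}=(k^2+\rho_{\tau\tau}/\rho)F,\qquad\text{with}\qquad F_\tau/F=\rho_\tau/\rho-\rho^{-2}M_k^\flat\quad\text{at }\tau=0.
\]
The functions $\rho$ and $\tilde\rho$ have the same value and derivative at $\tau=0$. Theorem \ref{thm:simon} shows that they satisfy the same second order linear equation near $\tau=0$, so they agree there. Since $y=y_2-\int_0^\tau\rho^{-2}$, we get $w=\tilde w$ near $y_2$. This contradicts the definition of $y_2$.
\end{proof}

\begin{prop}\label{prop:even}
Under the above assumptions, $D$ vanishes identically near $0$.
\end{prop}

\begin{proof}
For an interval $I$ let $\Phi_I(\zeta)=\int_I|\im\sqrt{1+\zeta w}|\dd y$, which is continuous on $\bbC$. Put
\[
H_+=\Phi_\bbR-2\Phi_{(y_2,\infty)},\qquad H_-=\Phi_\bbR-2\Phi_{(-\infty,y_1)}.
\]
By Theorem \ref{invariants}, each term is unchanged if $w$ is replaced by $\tilde w$. The functions
\[
u_k(\zeta)=\frac1k\log|\delta(\zeta k^2,-ik)|
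\]
are subharmonic on $\bbC$ (or identically $-\infty$). By \eqref{jostbound} and \eqref{ab}, they are locally bounded above, uniformly in $k\ge1$.

For $y\ge y_2$ we have $\tilde f_+=f_+$ and $\tilde f_+^*=f_+^*$. Hence \eqref{scattering} gives, at $y_2$,
\[
2\kappa a\,\delta=[f_-,\tilde f_-]=f_-\tilde f_-\,(\tilde M_k-M_k).
\]
For $\im\zeta>0$, Lemma \ref{lem:wkb} and \eqref{wkbjost} show that $|a|$ is comparable to $\exp(k\Phi_\bbR)$. They also show that $|f_-(y_2)|$ and $|\tilde f_-(y_2)|$ are comparable to $\exp(k\Phi_{(-\infty,y_2)})$. So, locally uniformly in the upper half-plane,
\begin{equation}\label{uk}
u_k=H_++\frac1k\log|M_k-\tilde M_k|+o(1)\le H_++o(1).
\end{equation}
Reflecting both metrics replaces $\delta$ by $-\delta^*$ and interchanges $H_+$ and $H_-$. Also $|\delta^*(\lambda,-ik)|=|\delta(\bar\lambda,-ik)|$. Therefore $u_k\le H_-+o(1)$ locally uniformly in the lower half-plane.

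We claim that $H_+=H_-$ on $\bbR$. If not, we may assume by reflection that $H_-(\zeta_0)<H_+(\zeta_0)$ for some real $\zeta_0$. Given a small $\epsilon>0$, choose $\varrho\le1$ so that $H_\pm$ vary by less than $\epsilon$ on the disc $|\zeta-\zeta_0|\le2\varrho$. For large $k$, we have $u_k\le H_\pm(\zeta_0)+2\epsilon$ on the part of this disc where $\pm\im\zeta\ge\epsilon\varrho$. On the remaining strip $u_k\le C$, with $C$ independent of $\epsilon$. The sub-mean value inequality on discs of radius $\varrho$ now gives
\[
u_k(\zeta)\le\tfrac12\big(H_+(\zeta_0)+H_-(\zeta_0)\big)+O(\epsilon)\qquad\text{for }|\zeta-\zeta_0|\le\epsilon\varrho.
\]
For small $\epsilon$, the right side is less than $H_+(\zeta)$ by a fixed positive amount. By \eqref{uk}, $M_k-\tilde M_k$ is then exponentially small on a disc in the upper half-plane. This contradicts Lemma \ref{lem:bm} and proves the claim.

Taking $\zeta=-1/s$, we have shown that
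\[
\int_{y_2}^\infty(w-s)_+^{1/2}\dd y=\int_{-\infty}^{y_1}(w-s)_+^{1/2}\dd y\qquad\text{for all }s>0.
\]
Multiply by $(s-\sigma)^{-1/2}$ and integrate over $s>\sigma$. This replaces the integrand by $\frac\pi2(w-\sigma)_+$. Differentiating in $\sigma$ gives $Y_+(\sigma)-y_2=Y_-(\sigma)+y_1$ for small $\sigma>0$. Thus $D$ is constant near $0$, and $D(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:caps} we may assume that $w=\tilde w$ for large $|y|$. If $w\equiv\tilde w$ we are done. Otherwise $D$ is flat by Proposition \ref{prop:even}, and Lemma \ref{lem:norming} shows that $\delta-\delta^*$ vanishes at every positive integer $\kappa$. From \eqref{scattering},
\[
\delta=\frac{f_--\tilde f_-}{f_+}\bigg|_{y=y_2},\qquad \delta^*=\frac{\tilde f_+-f_+}{f_-}\bigg|_{y=y_1}.
\]
Fix $\lambda$. By \eqref{jostbound}, there is a constant $C$ such that $e^{-C\kappa}(\delta-\delta^*)$ is bounded and holomorphic on $\re\kappa>C$. Its zeros violate the Blaschke condition, so $\delta=\delta^*$ identically.

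Now \eqref{key} becomes $(b-\tilde b)(b^*+\tilde b)=0$ on the connected set $\bbC\times(\bbC\setminus\bbZ)$. Hence $\tilde b=b$ or $\tilde b=-b^*$. For imaginary $\kappa$, \eqref{ab} gives
\[
2\kappa\,\partial_\lambda b(0,\kappa)=\int_\bbR e^{2\kappa y}w(y)\dd y.
\]
By injectivity of the Fourier transform, $\tilde w(y)\equiv w(y)$ or $\tilde w(y)\equiv w(-y)$. In both cases the metrics are isometric.
\end{proof}

\section{Inverse results for the ordinary spectrum}\label{sec:ordinary}

To prove Theorem \ref{generic}, we show that for almost every metric the weights can be read from the spectrum. Consider the metric \eqref{metric_h}; primes now denote derivatives in $r$. The substitution $u=v^{-1/4}f$ turns \eqref{ode}, with $\kappa=m$, into
\begin{equation}\label{liouville}
-u''+\Big(\frac{m^2-1/4}{\sin^2r}+m^2h+q\Big)u=\lambda u,
\end{equation}
where
\[
q=-\frac14+\frac{\chi''+\chi'\cot r}{\chi}\in\cE,\qquad \chi=(1+h\sin^2r)^{-1/4}.
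\]
Without the bounded term $m^2h+q$, this is the weight $m$ part of the round Laplacian plus $1/4$. Its eigenvalues are then $T_\ell=(\ell+\frac12)^2$, $\ell\ge m$. We list $\Lambda_m$ in increasing order as $\lambda_{m,\ell}$, $\ell\ge m$. By the min-max principle these numbers depend continuously on $h$, and
\begin{equation}\label{minmax}
|\lambda_{m,\ell}-T_\ell|\le m^2\|h\|_\infty+\|q\|_\infty.
\end{equation}

The next lemma refines this estimate by the classical method of comparison equations (see \cite{o}). A bar denotes the mean over $[0,\pi]$.

\begin{lemma}\label{lem:normal}
For all $m,N\ge1$ there is a function $E(\lambda)=\lambda+\sum_{k=0}^{N-1}e_k\lambda^{-k}$, with $e_0=-(m^2\bar h+\bar q)$, such that
\begin{align}
E(\lambda_{m,\ell})&=T_\ell+O(\ell^{-2N})&&(\ell\to\infty),\label{quant}\\
a(\lambda,m)^2P_m^+(\lambda)P_m^-(\lambda)&=\gamma_m\cos^2\big(\pi\sqrt{E(\lambda)}\big)\big(1+O(|\lambda|^{-N})\big)&&(\lambda\to-\infty).\label{detasymp}
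\end{align}
Here $\gamma_m$ is a nonzero constant. In particular,
\begin{equation}\label{twoterm}
\lambda_{m,\ell}=T_\ell+m^2\bar h+\bar q+O(\ell^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=r+\sum_{k=1}^Nz_k(r)\lambda^{-k}$, with $z_k$ smooth, odd and $2\pi$-periodic. For real $\lambda$ of large modulus, this is a diffeomorphism of $[0,\pi]$. The substitution $u=(z')^{-1/2}U(z)$ turns \eqref{liouville} into
\begin{equation}\label{model}
-U_{zz}+\Big(\frac{m^2-1/4}{\sin^2z}+\varepsilon\Big)U=E(\lambda)U,
\end{equation}
where
\[
(z')^2\varepsilon=m^2h+q+\big(E(z')^2-\lambda\big)+\Big(m^2-\frac14\Big)\Big(\frac1{\sin^2r}-\frac{(z')^2}{\sin^2z}\Big)-(z')^{1/2}\big((z')^{-1/2}\big)''.
\]
The singularities at $0$ and $\pi$ cancel. So the right side is smooth in $(r,1/\lambda)$, and even and periodic in $r$. For $k<N$, its coefficient of $\lambda^{-k}$ is $e_k+2z_{k+1}'$ plus an element of $\cE$ determined by $e_0,\dots,e_{k-1}$ and $z_1,\dots,z_k$. We choose $e_k$ to cancel the mean of that element, and $z_{k+1}$ to cancel the rest. Then $\varepsilon=O(|\lambda|^{-N})$ with all its derivatives, and $e_0$ is as stated.

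If $\lambda=\lambda_{m,\ell}$, then $E(\lambda)$ is an eigenvalue of the operator in \eqref{model}. It therefore lies within $\|\varepsilon\|_\infty$ of some $T_j$. For large $\ell$, \eqref{minmax} forces $j=\ell$. This proves \eqref{quant}.

For \eqref{detasymp}, put $\eta=\log\tan(z/2)$ and $\nu=E-\frac14$. The combined substitution $f=(d\eta/dy)^{-1/2}F(\eta)$ takes \eqref{ode} to
\[
F_{\eta\eta}=\big(m^2+(\varepsilon-\nu)\sech^2\eta\big)F.
\]
The definitions of $a$ and $P_m^\pm$ make sense with $-\lambda w$ replaced by any regular function vanishing at $\pm\infty$. Let $\hat a,\hat P^\pm$ be their values for the new equation. The function $\eta-y$ is regular, since it belongs to $\cE$ as a function of $r$. Call its limits at $\pm\infty$ $\vartheta_\pm$. The substitution preserves Wronskians, so $\hat a=e^{m(\vartheta_--\vartheta_+)}a$. Comparing the coefficients of $ye^{-my}$ in \eqref{logterm}, and likewise at $-\infty$, gives $\hat P^\pm=e^{\pm2m\vartheta_\pm}P_m^\pm$. Hence
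\[
a^2P_m^+P_m^-=\hat a^2\hat P^+\hat P^-.
\]

Let $a_0(\nu)$ and $P_0(\nu)$ be the values of $\hat a$ and $\hat P^\pm$ for $\varepsilon=0$, which is the round sphere. When $\nu=\ell(\ell+1)$, its Jost solution is
\[
e^{-\kappa\eta}\,{}_2F_1\big(-\ell,\ell+1;1+\kappa;(1+e^{2\eta})^{-1}\big),
\]
which has no pole at $\kappa=-m$ if $\ell<m$. Therefore
\begin{equation}\label{round}
P_0(\nu)=\mathrm{const}\cdot\prod_{\ell=0}^{m-1}\big(\nu-\ell(\ell+1)\big),\qquad a_0(\nu)=\prod_{\ell\ge m}\Big(1-\frac{\nu}{\ell(\ell+1)}\Big).
\end{equation}
So $a_0P_0$ is a nonzero constant times $\cos(\pi\sqrt E)$.

It remains to estimate the effect of $\varepsilon$ as $\lambda\to-\infty$. By \eqref{volterra} and \eqref{ab}, $\hat a$ is monotone in the positive potential $(\varepsilon-\nu)\sech^2\eta$. It thus lies between the two numbers $a_0(\nu\pm\|\varepsilon\|_\infty)$. The logarithmic derivative of $a_0$ is bounded on $(-\infty,0]$, so $\hat a=a_0(\nu)(1+O(|\lambda|^{-N}))$. By Lemma \ref{lem:poles}, $\hat P^\pm=P_0(\nu)+O(|\lambda|^{m-1-N})$. This proves \eqref{detasymp}.
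\end{proof}

We can now give explicit conditions under which the spectrum determines the metric.

\begin{thm}\label{criterion}
Suppose that $h\in\cM$ has the following properties.
\begin{itemize}
\item[(i)] For each $m\ge1$, the polynomial $P_m^+P_m^-$ has no multiple root other than $0$.
\item[(ii)] For each $m\ge1$ and all sufficiently large $\ell$, we have $|\lambda_{m,\ell}-\lambda_{n,j}|>\ell^{-3/2}$ whenever $n\ge1$ and $(n,j)\ne(m,\ell)$.
\item[(iii)] There is no sequence $\mu_\ell\in\Lambda_{n_\ell}$, defined for all large $\ell$, such that $n_\ell\to\infty$ and $\mu_\ell-T_\ell$ has a finite limit.
\end{itemize}
Then every smooth $S^1$-invariant metric on $S^2$ isospectral to $ds_h^2$ is isometric to it.
\end{thm}

\begin{proof}
As in \cite{bh}, the spectrum determines $\Lambda_0$: it is the set of eigenvalues of odd multiplicity. So the spectrum also determines $\#\{m\ge1:\mu\in\Lambda_m\}$ for each $\mu$. If the poles are at distance $L$, then $\lambda_{0,\ell}\sim(\pi\ell/L)^2$. Hence the second metric also has the form \eqref{metric_h}.

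Fix $m\ge1$. Each $\tilde\lambda_{m,\ell}$ belongs to some $\Lambda_{n_\ell}$ with $n_\ell\ge1$. By \eqref{twoterm} and (iii), some value $n=\sigma(m)$ is taken by $n_\ell$ infinitely often. Since $T_{\ell+1}-T_\ell\to\infty$, it follows that $\tilde\lambda_{m,\ell}=\lambda_{n,\ell}$ for infinitely many $\ell$. The constant terms in \eqref{twoterm} therefore agree, and $\tilde\lambda_{m,\ell}-\lambda_{n,\ell}=O(\ell^{-2})$. Now (ii) forces
\[
\tilde\lambda_{m,\ell}=\lambda_{n,\ell}\qquad\text{for all large }\ell.
\]
By (ii) these eigenvalues occur in only one positive weight, so $\sigma$ is injective.

For each $N$, let $E$ and $\tilde E$ be the functions given by Lemma \ref{lem:normal} for $\Lambda_n$ and $\tilde\Lambda_m$. Their difference is a polynomial in $1/\lambda$ of degree less than $N$. By \eqref{quant} it is $O(\lambda^{-N})$ along a sequence tending to infinity, so $E=\tilde E$. By \eqref{product}, the quotient $R(\lambda)=\tilde a(\lambda,m)/a(\lambda,n)$ is a rational function. It satisfies $R(0)=1$ and behaves like a nonzero multiple of $\lambda^{n-m}$ at infinity. By \eqref{detasymp}, the rational function $R^2\tilde P_m^+\tilde P_m^-/(P_n^+P_n^-)$ equals $\gamma_m/\gamma_n+O(|\lambda|^{-N})$ as $\lambda\to-\infty$, for every $N$. It is therefore constant:
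\[
\gamma_n\,R^2\,\tilde P_m^+\tilde P_m^-=\gamma_m\,P_n^+P_n^-.
\]
A zero of $R$ would be a nonzero multiple root of the right side. So by (i), $R$ has no zeros, and $\sigma(m)=n\le m$.

An injection of the positive integers with $\sigma(m)\le m$ for all $m$ is the identity. Hence $n=m$, and $R$ has no poles either. Thus $\tilde\Lambda_m=\Lambda_m$ for all $m\ge1$, and Theorem \ref{main} applies.
\end{proof}

To verify (ii) and (iii), we add a constant $t$ to $h$; this is Cheeger's deformation along the orbits. Fix $h$ and a compact interval $[t_1,t_2]$ on which $h+t\in\cM$. Write $\lambda_{n,j}(t)$ for the eigenvalues of $ds^2_{h+t}$. First order perturbation theory for \eqref{liouville} gives
\begin{equation}\label{speed}
\frac{d}{dt}\lambda_{n,j}(t)=n^2+O(1),
\end{equation}
uniformly in $n$, $j$ and $t\in[t_1,t_2]$. Put $V(h)=\int_0^\pi v^{-1/2}\dd r$.

\begin{lemma}\label{lem:count}
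Fix $K>0$. Let $S_n(T)$ be the number of $j$ such that $|\lambda_{n,j}(t)-T|\le K$ for some $t\in[t_1,t_2]$. Then for every integer $n_0\ge1$,
\[
\limsup_{T\to\infty}\sum_{n>n_0}\frac{S_n(T)}{n^2}\le\frac1{n_0}+\frac14\int_{t_1}^{t_2}V(h+t)\dd t.
\]
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small, and suppose first that $n\le\epsilon\sqrt T$. By \eqref{minmax}, each $j$ counted by $S_n(T)$ satisfies $|T_j-T|\le Cn^2\le T/2$. In this range the $T_j$ are at least $\sqrt T$ apart, so $S_n(T)\le1+2Cn^2/\sqrt T$. These $n$ contribute at most $1/n_0+2C\epsilon$ to the sum.

Now let $n>\epsilon\sqrt T$. Only $n=O(\sqrt T)$ contribute, since $\lambda_{n,j}(t)\ge n^2\min(v+t)$. For large $T$, these eigenvalues increase with $t$ by \eqref{speed}. Hence
\[
S_n(T)\le\#\{j:\lambda_{n,j}(t_1)\le T+K\}-\#\{j:\lambda_{n,j}(t_2)<T-K\}.
\]
In the variable $r$, the limit in \eqref{weyl} is
\[
G(\xi,t)=\frac1\pi\int_0^\pi\big(1-\xi^2(v+t)\big)_+^{1/2}\dd r,
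\]
and the convergence is locally uniform in $\xi>0$. So the upper limit of the contribution of these $n$ is at most
\[
\int_\epsilon^\infty\frac{G(\xi,t_1)-G(\xi,t_2)}{\xi^2}\dd\xi
\le\frac1{2\pi}\int_{t_1}^{t_2}\!\int_0^\pi\!\int_0^{(v+t)^{-1/2}}\!\!\frac{\mathrm{d}\xi\dd r\dd t}{\sqrt{1-\xi^2(v+t)}}.
\]
The right side equals $\frac14\int_{t_1}^{t_2}V(h+t)\dd t$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We show that each condition of Theorem \ref{criterion} fails only on a shy set.

\emph{Condition} (i). Translating $y$ multiplies $P_m^\pm$ by a constant. So when computing $P_m^-$ we may assume that
\[
e^{2y}=r^2\exp\Big(2\int_0^r\big(\sqrt{v(s)}-1/s\big)\dd s\Big).
\]
Then $w_1^-=1$, and each $w_j^-$ is a polynomial in the Taylor coefficients of $h$ at $0$. The same applies at $\pi$. Therefore, for $m\ge2$, the discriminant of the monic multiple of $P_m^+P_m^-/\lambda^2$ is a polynomial $\Delta_m(h)$ in finitely many Taylor coefficients of $h$ at the poles. For $m=1$ there is nothing to check.

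Consider a metric of constant curvature $1$ near one pole and $\sqrt2$ near the other. By \eqref{round}, the roots in question are $\ell(\ell+1)$ and $\sqrt2\,\ell(\ell+1)$ for $1\le\ell<m$. They are distinct, so $\Delta_m\not\equiv0$. Choose a direction in $\cE$ on which the top degree part of $\Delta_m$ is nonzero. Every line in that direction meets $\{\Delta_m=0\}$ in a finite set. Hence this zero set is shy, and so is the union over $m$.

For the other two conditions we use Lebesgue measure on the constants $t\in[0,1]$. It is enough to cover the exceptional metrics by countably many Borel sets, each meeting every line $\{h+t\}$ in a null set.

\emph{Condition} (ii). The set where this condition fails is Borel, since the eigenvalues are continuous in $h$. Fix $m$ and $[t_1,t_2]$. By \eqref{speed}, there is $n_0\ge m$ such that $\lambda_{n,j}(t)-\lambda_{m,\ell}(t)$ has derivative at least $n^2/2$ whenever $n>n_0$. Choose $K$ with $|\lambda_{m,\ell}(t)-T_\ell|\le K-1$ for all $\ell$ and $t$. The set of $t\in[t_1,t_2]$ for which $|\lambda_{n,j}(t)-\lambda_{m,\ell}(t)|\le\ell^{-3/2}$ for some $n>n_0$ and some $j$ has measure at most
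\[
4\ell^{-3/2}\sum_{n>n_0}\frac{S_n(T_\ell)}{n^2}=O(\ell^{-3/2}).
\]
By the Borel--Cantelli lemma, almost every $t$ lies in only finitely many of these sets. For the finitely many $n\le n_0$, the required inequality follows from \eqref{twoterm} as soon as $t\ne-\bar h$.

\emph{Condition} (iii). Let $I$ be a bounded open interval with rational endpoints. Let $B_I$ be the set of $h\in\cM$ such that $|I|V(h)<1$ and, for every $n_0$, the interval $T_\ell+I$ meets $\bigcup_{n>n_0}\Lambda_n$ for all large $\ell$. The sets $B_I$ are Borel, and they cover the set where (iii) fails.

Suppose that $|I|V(h+t)<1$ on $[t_1,t_2]$, and choose $K$ with $I\subset[-K,K]$. For large $n$, \eqref{speed} shows that $\lambda_{n,j}(t)\in T_\ell+I$ only on a set of $t$ of measure at most $2|I|/n^2$. Apply Fatou's lemma and Lemma \ref{lem:count}, and then let $n_0\to\infty$. This gives
\[
\big|\{t\in[t_1,t_2]:h+t\in B_I\}\big|\le\frac{|I|}2\int_{t_1}^{t_2}V(h+t)\dd t\le\frac{t_2-t_1}2.
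\]
The estimate applies to every sufficiently short interval around a point of $\{t:h+t\in B_I\}$. So this set has no density points, and it is null by Lebesgue's density theorem.

Thus (i), (ii) and (iii) hold outside a shy set, and Theorem \ref{criterion} completes the proof.
\end{proof}

\begin{thebibliography}{DKN}

\bibitem[AM]{am} A. Abbondandolo and M. Mazzucchelli, {\em Length spectrum rigidity and flexibility of spheres of revolution with one equator}, arXiv:2601.16804.

\bibitem[BH]{bh} J. Br\"uning and E. Heintze, {\em Spektrale Starrheit gewisser Drehfl\"achen}, Math. Ann. {\bf 269} (1984), 95--101.

\bibitem[CdV]{cdv} Y. Colin de Verdi\`ere, {\em A semi-classical inverse problem II: reconstruction of the potential}, Geometric aspects of analysis and mechanics, Progr. Math. {\bf 292} (2011), 97--119.

\bibitem[DKN]{dkn} T. Daud\'e, N. Kamran, and F. Nicoleau, {\em Stability in the inverse Steklov problem on warped product Riemannian manifolds}, arXiv:1812.07235.

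\bibitem[DGS]{dgs} E. Dryden, V. Guillemin, and R. Sena-Dias, {\em Semi-classical weights and equivariant spectral theory}, arXiv:1401.8285.

\bibitem[DMS]{dms} E. Dryden, D. Macedo, and R. Sena-Dias, {\em Recovering $S^1$-invariant metrics on $S^2$ from the equivariant spectrum}, arXiv:1501.02830.

\bibitem[Ge]{ge} G. Gendron, {\em Uniqueness results in the inverse spectral Steklov problem}, arXiv:1909.12560.

\bibitem[GH]{gh} V. Guillemin and H. Hezari, {\em A Fulling--Kuchment theorem for the 1D harmonic oscillator}, arXiv:1109.0967.

\bibitem[GW]{gw} V. Guillemin and Z. Wang, {\em Semiclassical spectral invariants for Schr\"odinger operators}, J. Differential Geom. {\bf 91} (2012), 103--128.

\bibitem[HSY]{hsy} B. Hunt, T. Sauer, and J. Yorke, {\em Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. {\bf 27} (1992), 217--238.

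\bibitem[M]{m} J. Milnor, {\em Eigenvalues of the Laplace operator on certain manifolds}, Proc. Nat. Acad. Sci. U.S.A. {\bf 51} (1964), 542.

\bibitem[O]{o} F. W. J. Olver, {\em Asymptotics and special functions}, Academic Press, New York, 1974.

\bibitem[R]{r} A. G. Ramm, {\em An inverse scattering problem with part of the fixed-energy phase shifts}, Comm. Math. Phys. {\bf 207} (1999), 231--247.

\bibitem[S1]{s1} B. Simon, {\em A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. (2) {\bf 150} (1999), 1029--1057.

\bibitem[S2]{s2} B. Simon, {\em Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., Providence, RI, 2005.

\bibitem[Z]{z} S. Zelditch, {\em The inverse spectral problem for surfaces of revolution}, J. Differential Geom. {\bf 49} (1998), 207--264.

\end{thebibliography}
\end{document}
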